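# Sharp Persistence Law for Stationary and Brownian-like Kardar-Parisi-Zhang Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment on liquid-crystal turbulence found that interfaces grown from approximately Brownian profiles display the statistics of the stationary Kardar-Parisi-Zhang (KPZ) subclass, although they are not stationary. One observation, the persistence exponent 2/3, supports a conjecture from the 1990s. Here we prove this conjecture for the one-dimensional KPZ equation and for the KPZ fixed point. For either sign, the persistence probability over $n$ observation times lies between two constant multiples of $n^{-2/3}$. For the KPZ equation, the same law holds from any reference time and for a broad class of non-stationary initial conditions, including Brownian profiles of finite resolution. We also obtain the sharp dependence on a barrier height and an exact sum rule between positive and negative persistence.

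**Introduction.** The KPZ equation [1] is the basic continuum model of a randomly growing interface. In one dimension and in suitable units it reads

$$\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\eta, \tag{1}$$

where $\eta$ is standard space-time white noise and $h$ is the Cole-Hopf solution. A two-sided standard Brownian motion $B(x)$ is stationary for Eq. (1), up to a height shift [2]. Started from $B$, the height behaves as $h(0,t)\simeq v_\infty t+(\Gamma t)^{1/3}\chi_0$, with $v_\infty=-1/24$, $\Gamma=1/2$, and $\chi_0$ following the Baik-Rains distribution [3,4].

Iwatsuka, Fukai and Takeuchi [5] tested this subclass by imprinting Brownian profiles on a turbulent liquid crystal. Their interfaces were not stationary at short distances. They nevertheless showed the Baik-Rains distribution, the stationary two-point function, and the two-time covariance of fractional Brownian motion (FBM) with Hurst exponent 1/3 [6]. Scaling limits of this kind are now understood for general initial data [7,8]. The fourth observation was that the probability for a height fluctuation to keep its sign decays as $\Delta t^{-2/3}$. This concerns a rare event involving all time scales, and it does not follow from a scaling limit.

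The value $2/3=1-\beta$, with growth exponent $\beta=1/3$, comes from the conjecture of Krug *et al.* [9,10]. It is supported by simulations and by scaling and time-reversal arguments [10–12], but to our knowledge it has not been proved for KPZ. For FBM, Molchan proved the exponent [13], and sharp asymptotics were obtained in 2026 [14]. The KPZ height, however, is not Gaussian.

The closest general results are those of Aurzada, Guillotin-Plantard and Pène [15] and of Lyu and Sivakoff [16], which relate persistence to the mean running maximum of a process with stationary increments. For real-valued unbounded increments, Ref. [15] gives an upper bound when a fixed positive margin is imposed, and a lower bound with a loss that is typically logarithmic. It removes the margin for positively associated increments, whereas KPZ increments are anticorrelated at long times. Neither work covers non-stationary growth.

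Here we obtain matching upper and lower bounds with no margin and no logarithmic loss, and we remove the assumption of stationarity. The work is entirely theoretical.

**Methods.** We call a continuous random profile $h_0$ *Brownian-like* if it can be coupled to $B$, independently of $\eta$, so that for some $\gamma_0\in[0,1/2)$, some $\Lambda\ge1$ and all $R\ge1$:

1. $\big\|\max_{|x|\le R}|h_0-B|\big\|_p\le C_pR^{\gamma_0}$ for every $p<\infty$, where $\|\cdot\|_p$ is the $L^p$ norm.
2. The pair $(h_0|_{[-R,R]},\,B|_{[-\Lambda R,\Lambda R]})$ is independent of the increments of $B$ outside $[-\Lambda R,\Lambda R]$.

Examples are $B$ itself, its linear interpolation on a fixed mesh, and its convolution with a compactly supported probability density. The last two model a hologram of finite resolution. Linearly interpolated random walks with centered, unit-variance steps having an exponential moment also qualify, by applying the Komlós-Major-Tusnády coupling [17] independently on dyadic blocks. Any deterministic continuous deformation of size $O(|x|^{\gamma_0})$ may be added.

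Fix a reference time $t_1\ge0$ and a sampling interval $\delta>0$, and set $Y(t)=h(0,t_1+t)-h(0,t_1)-v_\infty t$. We study

$$P_\pm(n)=\mathbb P\big(\pm Y(k\delta)>0\text{ for }k=1,\dots,n\big),$$
$$Q_\pm(y,T)=\mathbb P\big(\pm Y(t)\ge-y\text{ for all }t\in[0,T]\big).$$

We write $F\asymp G$ when $F/G$ stays between two positive constants. These may depend on $\delta$, $t_1$ and the law of $h_0$, but not on $n$, $y$ or $T$.

Our starting point is the running-maximum identity of Refs. [15,16]. The new ingredient is control of the spatial profile *conditioned on persistence*. We show that it remains nearly Brownian at every scale, with bounds independent of the duration (Sec. II of the Supplementary Text).

**Stationary interfaces.** Let $\mathcal X(t)$ be the height at the origin of the stationary KPZ fixed point, normalized so that $\mathcal X(1)$ has the law of $\chi_0$.

**Theorem 1.** *Let $h_0=B$.*

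*(a) For some $y_0$ and both signs,*

$$P_\pm(n)\asymp n^{-2/3}\quad(n\ge1),\qquad Q_\pm(y,T)\asymp y^2T^{-2/3}\quad(y_0\le y\le T^{1/3}). \tag{2}$$

*(b) Let $I_\pm(n)=\int_0^\infty\mathbb P(\pm Y(k\delta)>y\text{ for }k=1,\dots,n)\,dy$. Then $I_+(n)=I_-(n)$ for every $n$ and $\delta$, and*

$$\lim_{n\to\infty}n^{2/3}I_\pm(n)=\tfrac13(\Gamma\delta)^{1/3}\,\mathbb E\max_{[0,1]}\mathcal X. \tag{3}$$

*(c) Equation (2) also holds with $\mathcal X$ in place of $Y$, for all $0<y\le T^{1/3}$.*

The mechanism is as follows (Sec. III). A history that nearly persists, and has a typical profile, can be extended backward in time into one that persists with a margin. This costs only a constant factor in probability. Histories with an atypical profile contribute a small fraction of the quantity being estimated, so the estimate closes on itself.

**Brownian-like interfaces.** Our main result concerns the non-stationary setting of the experiment.

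**Theorem 2.** *Let $h_0$ be Brownian-like.*

*(a) Equation (2) holds for every $t_1\ge0$ and $\delta>0$. The estimate on $P_\pm$ remains true if $Y(k\delta)$ is replaced by $Y(k\delta)-b_k$, for any bounded deterministic sequence $b_k$.*

*(b) Let $h^B$ be the solution started from $B$ with the same noise. For all $\gamma\in(\gamma_0,1/2)$, $p<\infty$ and $t\ge1$,*

$$\|h(0,t)-h^B(0,t)\|_p\le Ct^{2\gamma/3}. \tag{4}$$

The sequence $b_k$ accommodates bounded corrections to the mean height, such as those fitted in Ref. [5]. The proof (Sec. IV) absorbs the difference between the actual profile and $B$ into a deformation of finite Cameron-Martin energy. This is where $\gamma_0<1/2$ enters.

Since the error in Eq. (4) is $o(t^{1/3})$, the Baik-Rains limit and the FBM covariance carry over from the stationary solution to the whole class. These limits are expected from Refs. [7,8]; Eq. (4) adds a rate for the comparison. For Brownian profiles of finite resolution, the rescaled heights differ by $O(t^{-1/3+\epsilon})$ for every $\epsilon>0$.

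**Concluding remarks.** We have proved the persistence law observed in Ref. [5] for the KPZ equation, including its robustness to non-stationary initial conditions. Two further predictions could be tested on such data. One is the $y^2$ law in Eq. (2). The other is the sum rule of Theorem 1(b): in the stationary state, $P_\pm(n)$ times the mean closest approach to zero of the persistent histories is the same for both signs, despite the skewness of $\chi_0$.

We have not shown that $n^{2/3}P_\pm(n)$ converges. The exact amplitude in Eq. (3) concerns only the integrated quantity. The borderline case $\gamma_0=1/2$ also lies outside our results. It includes flat interfaces, for which simulations give different exponents [10].

---

# Supplementary Text

## I. Known inputs and one-scale estimates

For continuous $f$ of at most linear growth, the centered solution is

$$H^f(x,t)=\frac t{24}+\log\int G_t(x-z)\,\mathcal Z_t(z,x)\,e^{f(z)}\,dz,$$

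where $G_t$ is the heat kernel and $G_t\mathcal Z_t$ is the Green's function of the stochastic heat equation [18]. We write $H^f(t)=H^f(0,t)$ and $X(t)=H^B(t)$. A sign $s=\pm1$ is fixed throughout. We use five facts.

**(F1) Comparison and shear.** By the formula above, $H^f$ is increasing and convex in $f$, commutes with adding constants, and satisfies $H^{\max(f,g)}\le\log2+\max(H^f,H^g)$. As processes in $t$, $H^{f+vx}(t)$ and $H^f(vt,t)+v^2t/2$ have the same law. For fixed $t$, the maximum of $|\log\mathcal Z_t|$ over a unit square has all moments, and its law does not depend on the square [18, Secs. 2 and 3].

**(F2) Stationarity and reversal.** $H^B$ extends to all $t\in\mathbb R$, with increments stationary in $(x,t)$ and Brownian in $x$. The field $-H^B(x,-t)$ has the same law as $H^B(x,t)$. Indeed, this identity is exact for the height function of the stationary simple exclusion process at density 1/2, because reversing time and reversing height each exchange the two jump rates. It passes to the weakly asymmetric limit [2].

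By the Markov property, the past and future of $X$ are therefore independent given $B$. Given $B$, the process $(-X(-t))_{t\ge0}$ has the law of $(H^{-B}(t))_{t\ge0}$.

**(F3) Moments.** For every $p$, $\|X(t)\|_p\le C_p(t^{1/4}+t^{1/3})$. For $t\ge1$ this follows from the tail bounds for Brownian data in Ref. [19, Sec. 1.2]. For $t\le1$ it follows from the standard estimate $\|e^{X(t)}-1\|_p\le C_pt^{1/4}$ and bounded negative moments [18]. The mean of $X(t)$ is linear in $t$ by (F2), so it vanishes.

**(F4) Scaling limit** [8, Theorem 1.8]. Let $g$ be continuous with at most linear growth, and put $f_\sigma(x)=2^{-1/3}\sigma\, g(2^{-1/3}\sigma^{-2}x)$. As $\sigma\to\infty$,

$$2^{1/3}\sigma^{-1}H^{f_\sigma}(\sigma^3t)\to\sup_z\,[g(z)+\mathcal L(0,z;t,0)]$$

in law, locally uniformly in $t>0$, where $\mathcal L$ is the directed landscape. Taking $g=\sqrt2B$ defines $\mathcal X$. The variable $\mathcal L(0,0;1,0)$ is GUE Tracy-Widom, and $\sup_z\mathcal L(0,z;1,0)$ is a positive multiple of a GOE Tracy-Widom variable [20]. Both have full support.

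**(F5) FKG inequality.** For deterministic $f_i$, any finite family $H^{f_i}(t_i)$ is associated: two increasing events, or two decreasing events, are nonnegatively correlated (cf. [21]). To see this, mollify the noise with a nonnegative kernel. The Feynman-Kac formula is then increasing in a nonnegatively correlated Gaussian field, so Pitt's theorem [22] applies. Association survives the limit.

Fix $\gamma\in(\gamma_0,1/2)$ and $a\in(1/2,1-\gamma)$. For a height scale $\sigma\ge1$ define

$$\psi_\sigma(x)=\sigma+\frac{|x|}\sigma,\qquad |f|_\sigma=\sup_x\frac{|f(x)|}{\sigma(1+|x|/\sigma^2)^a}.$$

Then $|f|\le|f|_\sigma\psi_\sigma$, and the law of $|B|_\sigma$ does not depend on $\sigma$. Below, $c$ and $C$ denote positive constants independent of $\sigma$, $y$, $T$ and $\varepsilon$.

**Lemma 1.** *If $f$ is deterministic, $K\ge1$ and $|f|\le K\psi_\sigma$, then $\big\|\max_{t\le\sigma^3}|H^f(t)|\big\|_p\le C_pK^2\sigma$.*

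*Proof.* Take an auxiliary Brownian motion $B$ and a constant $K_0$ with $\mathbb P(|B|_\sigma\le K_0)\ge1/2$. This event is independent of $H^f$. Put $K_1=K+K_0$ and $v=K_1/\sigma$. On the event we have $|f-B|\le K_1\psi_\sigma$, so (F1) gives

$$2H^B-H^{B+K_1\psi_\sigma}\le H^f\le H^{B+K_1\psi_\sigma}\le K_1\sigma+\log2+\max_\pm H^{B\pm vx}.$$

By shear, and since $v^2\sigma^3=K_1^2\sigma$, it suffices to bound $H^B(ut,t)$ for $u\in\{0,\pm v\}$. This process has stationary increments. Over a time $\tau\le\sigma^3$ they have $L^p$ norm at most

$$\|X(\tau)\|_p+C\sqrt{v\tau}\le C\sqrt{K_1}\,\sigma\,(\tau/\sigma^3)^{1/4}.$$

Kolmogorov's chaining bound with $p>4$ completes the proof. ∎

The same chaining gives $\|\max_{[0,T]}|X|\|_p\le C_pT^{1/3}$ for $T\ge1$. With (F4), it shows that $X(T\,\cdot)/(\Gamma T)^{1/3}\to\mathcal X$ in law, uniformly on compact subsets of $[0,\infty)$.

**Lemma 2.** *(a) For each $K\ge1$ there are $c_K>0$ and $\sigma_K$ such that $\mathbb P(sH^f(\sigma^3)>K\sigma)\ge c_K$ whenever $\sigma\ge\sigma_K$ and $|f|\le K\psi_\sigma$.*

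*(b) Fix $K$, a level $\ell$ and finitely many positive times. The probability that $sH^f>\ell$ at all these times is bounded away from zero, uniformly over $|f|\le K(1+|x|)$.*

*Proof.* (a) By monotonicity take $f=-sK\psi_\sigma$. For $s=1$, the limit in (F4) is at least a constant plus a GUE Tracy-Widom variable, which gives the claim. For $s=-1$, (F1) and (F5) bound the probability below by

$$\prod_\pm\mathbb P\big(H^{\pm Kx/\sigma}(\sigma^3)<-2K\sigma-\log2\big).$$

Each height here has the law of $H^0(\sigma^3)+K^2\sigma/2$. The GOE limit shows that both factors have positive limits.

(b) By monotonicity and (F5), it suffices to treat $f=-sK(1+|x|)$ and a single time $t$. Add the constant $sr$ to the noise on $[-R,R]\times[0,t]$. By the Cameron-Martin theorem, the new law is equivalent to the old one.

As $R\to\infty$, the modified $e^{H^f(t)}$ tends in $L^2$ to $e^{H^f(t)+srt}$, by dominated convergence in the two-path Feynman-Kac formula. Choosing $r$ and then $R$ large gives the event positive probability under the modified law, and hence under the original law. ∎

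## II. The profile conditioned on a rare event

Let $U(f)$ be a functional of a profile $f$ and of a noise independent of $B$. We call $U$ *$(\varepsilon,\sigma)$-small* if

$$|U(f)-U(g)|\le\sup|f-g|\qquad\text{and}\qquad\mathbb P(U(B)\le y)\le\varepsilon y^2\ \text{ for all }y\ge\sigma.$$

This property persists when $\sigma$ is increased. Define

$$\varphi_\sigma(x)=\sigma\big[(1+|x|/\sigma^2)^\gamma-1\big].$$

**Lemma 3.** *Let $U$ be $(\varepsilon,\sigma)$-small, with $y\ge\sigma\ge1$.*

*(a) Let $\mathcal G$ be a sigma-algebra containing $B|_{[-R,R]}$. Suppose it is independent of the pair formed by the noise and the increments of $B$ outside $[-R,R]$. Then for $E\in\mathcal G$,*

$$\mathbb P(U(B)\le y,\,E)\le C\varepsilon\,(y^2+R)\,\mathbb P(E)^{1/2}.$$

*(b) For $K\ge1$, $\ \mathbb P(U(B)\le y,\ |B|_\sigma>K)\le C\varepsilon y^2e^{-cK^2}$.*

*(c) The functionals $U(\cdot\pm\varphi_\sigma)$ are $(C\varepsilon,\sigma)$-small.*

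*Proof.* (a) Construct $B'$ by resampling $B$ independently on $[-R,R]$ and keeping its increments outside. Then $U(B')$ is independent of $\mathcal G$ and has the law of $U(B)$.

Let $M_R$ and $M'_R$ be the maxima of $|B|$ and $|B'|$ on $[-R,R]$, so that $\sup|B-B'|\le M_R+M'_R$. The event $M'_R\le3\sqrt R$ has probability at least 1/2 and is independent of $(\mathcal G,U(B))$. Hence

$$\tfrac12\,\mathbb P(U(B)\le y\mid\mathcal G)\le\mathbb P\big(U(B')\le y+M_R+3\sqrt R\mid\mathcal G\big)\le\varepsilon\,(y+M_R+3\sqrt R)^2.$$

Integrate over $E$ and apply the Cauchy-Schwarz inequality.

(b) If $|B|_\sigma>K$, then $M_{4^j\sigma^2}>K\sigma4^{a(j-1)}$ for some $j\ge0$. This event has probability at most $4\exp(-cK^24^{(2a-1)j})$. Apply (a) with $R=4^j\sigma^2\le4^jy^2$ and sum over $j$, using $a>1/2$.

(c) The energy $\mathcal E=\int(\varphi_\sigma')^2dx=2\gamma^2/(1-2\gamma)$ is finite and independent of $\sigma$. Integrate by parts on each half-line, using $B(0)=0$ and $a+\gamma<1$. This gives, for $W=\int\varphi_\sigma'\,dB$,

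$$|W|=\Big|\int_{x\ne0}\varphi_\sigma''B\,dx\Big|\le C|B|_\sigma. \tag{S1}$$

For every real $z$, the Cameron-Martin formula reads

$$\mathbb P(U(B\pm\varphi_\sigma)\le z)=\mathbb E\big[e^{\pm W-\mathcal E/2};\ U(B)\le z\big]. \tag{S2}$$

For $z=y$, Eq. (S1) and (b) bound the right-hand side by $C\varepsilon y^2$. ∎

## III. Stationary persistence

For a compact set of times $\mathbb T\subset[0,\infty)$, put $U_{\mathbb T}(f)=\max_{t\in\mathbb T}[-sH^f(t)]$. By (F1), it is 1-Lipschitz in the supremum norm.

**Proposition 4.** *There are constants $\sigma_*,L\ge1$ such that the following hold for all $\sigma\ge\sigma_*$ and $T>0$.*

*(a) If $\mathbb T$ contains every positive multiple of $\sigma^3$ up to $T$, then $U_{\mathbb T}$ is $(CT^{-2/3},\sigma)$-small.*

*(b) If $\sigma^3\le T$, then*

$$\mathbb P(U_{[0,T]}(B)\le L\sigma)\ge c\sigma^2T^{-2/3},\qquad\mathbb P(U_{[\sigma^3,T]}(B)\le-2\sigma)\ge c\sigma^2T^{-2/3}.$$

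*Proof.* We first record two relations.

*Running maximum* [15,16]. For a spacing $m>0$, let $\mu_n=\mathbb E\max_{0\le k\le n}[-sX(km)]$. Since the increments are stationary and centered, $\mathbb E\max_{1\le k\le n}[-sX(km)]=\mu_{n-1}$. Subtracting gives

$$\mathbb E\Big(\min_{1\le k\le n}sX(km)\Big)^+=\mu_n-\mu_{n-1}. \tag{S3}$$

The left-hand side is nonincreasing in $n$, so it is at most $\mu_n/n$. For $m=\sigma^3\ge1$, Markov's inequality yields

$$\mathbb P\big(sX(k\sigma^3)>\sigma\text{ for }1\le k\le n\big)\le Cn^{-2/3}. \tag{S4}$$

*Backward extension.* Condition on $B$ with $|B|_\sigma\le K$, where $\sigma\ge\sigma_K$. By (F2) and Lemma 2(a), the event $-sX(-\sigma^3)>K\sigma$ has conditional probability at least $c_K$ and is conditionally independent of the future. Moving the time origin to $-\sigma^3$, we obtain for every $\ell$

$$\mathbb P\big(sX>(K-\ell)\sigma\text{ on }\sigma^3+\mathbb T\big)\ge c_K\,\mathbb P\big(U_{\mathbb T}(B)\le\ell\sigma,\ |B|_\sigma\le K\big). \tag{S5}$$

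*Proof of (a).* Call the given scale $\rho\ge\sigma_*$. Since $X(0)=0$, it suffices to treat $U=U_{\mathbb T}$ with $\mathbb T=\{0,\rho^3,2\rho^3,\dots\}\cap[0,T]$. Set

$$\varepsilon=\sup_{y\ge\rho}\,y^{-2}\,\mathbb P(U(B)\le y)\le1.$$

By definition, $U$ is $(\varepsilon,\rho)$-small. Fix $K\ge2$ so that the factor $Ce^{-cK^2}$ in Lemma 3(b) is at most $1/8$, and require $\sigma_*\ge\sigma_K$.

For $\sigma=2^j\rho$ with $j\ge0$, the set $\mathbb T$ contains all multiples of $\sigma^3$ in $[0,T]$. Split according to whether $|B|_\sigma>K$. Use Lemma 3(b) for the first part. For the second, use Eq. (S5) with $\ell=1$ and then Eq. (S4) with $n=\lfloor T/\sigma^3\rfloor+1$. The result is

$$\mathbb P(U(B)\le\sigma)\le\tfrac18\varepsilon\sigma^2+C\sigma^2T^{-2/3}.$$

Every $y\ge\rho$ satisfies $y\le\sigma<2y$ for one such $\sigma$. Thus $\varepsilon\le\varepsilon/2+4CT^{-2/3}$, which proves (a).

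*Proof of (b).* Put $m=\sigma^3$ and

$$D=\max_{[0,T]}(-sX),\qquad S=\max_{[-m,0]}(-sX),\qquad\mu(T)=\mathbb ED.$$

Stationarity gives $\mathbb E\max(S,D)=\mu(T+m)$. Hence $\mu(T+m)-\mu(T)=\mathbb E(S-D)^+$, which is nonincreasing in $T$.

By Sec. I, $\mu(T)\asymp T^{1/3}$ for large $T$; the lower bound holds because $\chi_0$ takes both signs. So there is a fixed $q$ with $\mu(qT)-\mu(T)\ge cT^{1/3}$ for all large $T$. Telescoping over $\lceil qT/m\rceil$ steps of length $m$, and enlarging $\sigma_*$ if necessary, we find

$$c\sigma^3T^{-2/3}\le\mathbb E(S-D)^+\le L\sigma\,\mathbb P(D\le L\sigma)+\int_{L\sigma}^\infty\mathbb P(D\le u<S)\,du. \tag{S6}$$

Given $B$, the variables $S$ and $D$ are independent. By (F2) and Lemma 1,

$$\mathbb P(S>u\mid B)\le C(1+|B|_\sigma)^8(\sigma/u)^4.$$

By part (a) and Lemma 3(b), for $u\ge\sigma$,

$$\mathbb E\big[(1+|B|_\sigma)^8;\ D\le u\big]\le Cu^2T^{-2/3}.$$

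The integral in Eq. (S6) is therefore at most $C\sigma^3T^{-2/3}/L$. A large fixed $L$ gives the first bound in (b).

By Lemma 3(b), at least half of this lower bound survives the restriction $|B|_\sigma\le K$, for a large fixed $K\ge L+2$. Equation (S5) with $\ell=L$ then gives the second bound, after enlarging $\sigma_*$ once more. ∎

**Proof of Theorem 1.** Part (a) is a special case of Theorem 2(a), proved in Sec. IV from Proposition 4.

For (b), Eq. (S3) with $m=\delta$ gives $I_s(n)=\mu_n-\mu_{n-1}$. Centering, stationarity and reversal give, in turn,

$$\mathbb E\max_{0\le k\le n}X(k\delta)=\mathbb E\max_{0\le k\le n}[X(k\delta)-X(n\delta)]=\mathbb E\max_{0\le k\le n}X(-k\delta)=\mathbb E\max_{0\le k\le n}[-X(k\delta)].$$

So $\mu_n$ does not depend on $s$. The convergence and moment bounds of Sec. I give $\mu_n\sim(\Gamma n\delta)^{1/3}\,\mathbb E\max_{[0,1]}\mathcal X$. Since $\mu_n-\mu_{n-1}$ is monotone, the monotone density theorem yields Eq. (3).

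For (c), note that the constants in Proposition 4 are uniform in $\sigma$. Take $T=n\sigma^3$ and let $\sigma\to\infty$. Applying the portmanteau theorem to open events for upper bounds and to closed events for lower bounds gives

$$\mathbb P(s\mathcal X(k)>-1\text{ for }1\le k\le n)\le Cn^{-2/3},\qquad\mathbb P(s\mathcal X\ge1\text{ on }[1,n])\ge cn^{-2/3}.$$

These bounds enclose the persistence probability at $\delta=1$, and self-similarity covers every $\delta$. The barrier estimate follows in the same way from Proposition 4(a) and the first bound in 4(b), applied at height scales proportional to $y\sigma$ and duration $T\sigma^3$. ∎

## IV. Non-stationary initial conditions

Put $f(x)=h(x,t_1)-h(0,t_1)$. From now on, $H$ is driven by the noise after $t_1$, so that $Y(t)=H^f(t)$. We compare $f$ with the Brownian motion $B$ coupled to $h_0$. Both are independent of this later noise. Define

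$$w(x)=(1+|x|)^\gamma,\qquad N=\sup_x\frac{|f(x)-B(x)|}{w(x)}.$$

**Lemma 5.** *If $U$ is $(\varepsilon,\sigma)$-small, $y\ge\sigma\ge1$ and $u\ge1$, then for every $p$,*

$$\mathbb P(U(B)\le y,\ N>u)\le C_p\,\varepsilon y^2u^{-p}.$$

*Proof.* Let

$$V=\sup_{x,z}\frac{|h_0(z)-B(x)|+|\log\mathcal Z_{t_1}(z,x)|}{w(x)+|z-x|},$$

where $\mathcal Z_{t_1}$ uses the noise before $t_1$ and is replaced by 1 if $t_1=0$. The integral formula of Sec. I, with Jensen's inequality for the lower bound, gives

$$|h(x,t_1)-B(x)|\le Vw(x)+\log2+V^2t_1/2.$$

Hence $N\le C(1+V)^2$, and it suffices to prove the estimate for $V$.

Let $V_j$ be the same supremum restricted to $2^j\le1+\max(|x|,|z|)<2^{j+1}$. In this region the denominator is at least $c2^{\gamma j}$ and at least $1+|z-x|$. It is therefore also at least $c2^{\gamma j/2}(1+|z-x|)^{1/2}$.

The maximum of $|h_0(z)-B(z)|$ there has $L^p$ norm $O(2^{\gamma_0j})$. The maxima of $|B(z)-B(x)|/(1+|z-x|)^{1/2}$ and of $|\log\mathcal Z_{t_1}|$ over a unit square have uniformly bounded moments, and the region meets $O(4^j)$ such squares. Consequently, for large $p$,

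$$\|V_j\|_p\le C_p2^{-\kappa j},\qquad\kappa=\min(\gamma-\gamma_0,\gamma/4)>0.$$

By the second Brownian-like condition, Lemma 3(a) applies to $E=\{V_j>u\}$ with $R=\Lambda2^{j+1}$, if we include the noise before $t_1$ in $\mathcal G$. Thus

$$\mathbb P(U(B)\le y,\ V>u)\le C_p\,\varepsilon y^2\sum_{j\ge0}2^j\,(2^{\kappa j}u)^{-p/2}.$$

Since $p$ can be arbitrarily large, the lemma follows. ∎

We have $\sigma^{1-2\gamma}w\le\sigma+\varphi_\sigma\le\psi_\sigma$ for $\sigma\ge1$. So on the event $N\le\sigma^{1-2\gamma}$, monotonicity gives, for every $U=U_{\mathbb T}$,

$$U(B+s\varphi_\sigma)-\sigma\le U(f)\le U(B-s\varphi_\sigma)+\sigma. \tag{S7}$$

**Upper bounds in Theorem 2(a).** Suppose $U=U_{\mathbb T}$ is $(CT^{-2/3},y)$-small, and put $\sigma_j=2^jy$. Let $j\ge0$ be the first index with $N\le\sigma_j^{1-2\gamma}$.

If $U(f)\le y$, then Eq. (S7) gives $U(B+s\varphi_{\sigma_j})\le2\sigma_j$. If $j\ge1$, we also have $N>\sigma_{j-1}^{1-2\gamma}$. Lemma 3(c) and Lemma 5, with $p(1-2\gamma)\ge3$, yield

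$$\mathbb P(U(f)\le y)\le CT^{-2/3}\Big(y^2+\sum_{j\ge1}\sigma_j^2\sigma_{j-1}^{-3}\Big)\le Cy^2T^{-2/3}.$$

Taking $\mathbb T=[0,T]$ and $y\ge\sigma_*$ bounds $Q_s(y,T)$, by Proposition 4(a). To bound $P_s(n)$, take $\mathbb T=\{\delta,\dots,n\delta\}$ and $T=n\delta$, and fix $y\ge\max(\sigma_*,\sup_k|b_k|)$ with $y^3$ a multiple of $\delta$.

**Lower bounds in Theorem 2(a).** Let $\sigma_*\le\sigma\le T^{1/3}$, and let $(U,z)$ be either $(U_{[0,T]},L\sigma)$ or $(U_{[\sigma^3,T]},-2\sigma)$. In both cases $U$ is $(CT^{-2/3},\sigma)$-small and $z\le L\sigma$.

Proposition 4(b) and Lemma 3(b) give, for a large fixed $K$,

$$\mathbb P(U(B)\le z,\ |B|_\sigma\le K)\ge c\sigma^2T^{-2/3}.$$

On this event the density in Eq. (S2) is bounded below, by Eq. (S1). Therefore

$$\mathbb P(U(B-s\varphi_\sigma)\le z)\ge c_1\sigma^2T^{-2/3},$$

with $c_1$ independent of $\sigma$ and $T$.

The functional $U(\cdot-s\varphi_\sigma)$ is $(CT^{-2/3},\sigma)$-small by Lemma 3(c). Apply Lemmas 3(b) and 5 to it at level $L\sigma$. They show that imposing $|B|_\sigma\le K'$ and $N\le\sigma^{1-2\gamma}$ removes probability at most

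$$C\big(e^{-cK'^2}+\sigma^{-1}\big)\sigma^2T^{-2/3}.$$

Choose $K'$ and $\bar\sigma\ge\sigma_*$ so that the prefactor is below $c_1/2$ for $\sigma\ge\bar\sigma$. Equation (S7) then gives

$$\mathbb P\big(U(f)\le z+\sigma,\ |f|\le(K'+1)\psi_\sigma\big)\ge\tfrac12c_1\sigma^2T^{-2/3}\qquad(\bar\sigma\le\sigma\le T^{1/3}). \tag{S8}$$

The first choice of $(U,z)$, with $y=(L+1)\sigma$, proves the lower bound on $Q_s$.

For $P_s$, use the second choice, with $T=n\delta$ and a fixed $\sigma>\max(\bar\sigma,\sup_k|b_k|)$. Consider the events

$$E_1=\{sH^f(k\delta)>\sigma\text{ for }0<k\delta<\sigma^3\},\qquad E_2=\{sH^f(k\delta)\ge\sigma\text{ for }\sigma^3\le k\delta\le T\}.$$

Their intersection implies persistence. Given $f$, they are nonnegatively correlated by (F5). When $|f|\le(K'+1)\psi_\sigma$, Lemma 2(b) gives $\mathbb P(E_1\mid f)\ge c$. Hence, by Eq. (S8),

$$P_s(n)\ge c\,\mathbb P\big(E_2,\ |f|\le(K'+1)\psi_\sigma\big)\ge c'n^{-2/3}$$

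whenever $n\delta\ge\sigma^3$. Smaller $n$ are covered because $P_s(n)$ is nonincreasing. ∎

**Proof of Theorem 2(b).** Take $t_1=0$ in the definition of $V$. Then $|h_0-B|\le Vw$, and $V$ has all moments by the bounds on $V_j$. With $\sigma=t^{1/3}$ and $\theta=\sigma^{2\gamma-1}\le1$, we have $w\le\theta\psi_\sigma$. Monotonicity and convexity give

$$|H^{h_0}(t)-H^B(t)|\le H^{B+\theta V\psi_\sigma}(t)-H^B(t)\le\theta\big[H^{B+V\psi_\sigma}(t)-H^B(t)\big].$$

Apply Lemma 1 conditionally on $(h_0,B)$, with $K=1+V+|B|_\sigma$. The $L^p$ norm of the right-hand side is at most $C\theta\sigma=Ct^{2\gamma/3}$. ∎
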